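\documentclass[letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{bbold}

\numberwithin{equation}{section}

\newcommand{\tens}{\otimes}
\newcommand{\unit}{\mathbb{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Si}{\Sigma}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\id}{\mathrm{id}}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Spech}{Spec^h}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
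\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title[Centers, Nilradicals and Comparison Maps]{Higher Comparison Maps via Centers and Nilradicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Sanders attached a graded-commutative ring to each $\tens$-closed set of objects
in a tensor triangulated category, together with a natural spectral map from
the common support of those objects to the homogeneous spectrum of the ring.
We give a short proof of his theorem in its full generality. The ring turns out
to be the graded center of a colimit of endomorphism rings, so there are no ring
axioms to check. Each value of the map is the preimage of a nilradical, so there
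is no need for Verdier quotients or local rings. One argument covers the graded
and ungraded maps, and it includes Balmer's comparison map as a special case.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The spectrum $\Spc(\K)$ of a tensor triangulated category
\cite{Balmer_Spectrum} records which objects can be built from which others.
It is usually hard to compute, and one of the few general ways to approach it is
to map it to the spectrum of a ring. Balmer \cite{Balmer_SSS} did this with the
endomorphism ring of the unit. Sanders \cite{Sanders} went further by using
endomorphisms $f$ of other objects $X$, subject to the condition
$f\tens X=X\tens f$. Given a non-empty set of objects $\Phi$ closed under the
$\tens$-product, he assembled such endomorphisms into a graded-commutative ring
$R_\Phi^\bullet$. His main theorem says that the rule
$\cP\mapsto\{[f]\mid\cone(f)\notin\cP\}$ defines natural, inclusion-reversing,
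spectral maps
\[
\rho_\Phi^\bullet:\cZ_\Phi\ra\Spech(R_\Phi^\bullet)
\qquad\text{and}\qquad
\rho_\Phi:\cZ_\Phi\ra\Spec(R_\Phi^0)
\]
on the closed set $\cZ_\Phi:=\bigcap_{X\in\Phi}\supp(X)$; see
\cite[Theorems~4.12 and~4.27, Proposition~4.19]{Sanders}. All of his higher
comparison maps are obtained from these two.

There are two things to prove: that $R_\Phi^\bullet$ is a ring, and that the rule
produces prime ideals. In \cite{Sanders}, the ring is a set of equivalence
classes on which the operations and axioms must be verified by hand, or else a
colimit over a category that is not filtered in the usual sense. For the second
point, the proof follows Balmer's. One passes to the Verdier quotient $\K/\cP$,
identifies the units of the corresponding ring, proves that this ring is local,
and pulls back its maximal ideal. Both steps are then adapted to the graded
case.

In this paper we replace each step by a direct description. For the first,
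consider for simplicity the set of $\tens$-powers of one object $X$. We show
that its ring is the graded center of
\[
\colim\big([X,X]_\bullet\ra[X^{\tens 2},X^{\tens 2}]_\bullet
\ra[X^{\tens 3},X^{\tens 3}]_\bullet\ra\cdots\big),
\]
where the terms are the full graded endomorphism rings. The same holds for any
$\Phi$, with a directed set in place of the sequence
(Proposition~\ref{prop:center}). A graded center is automatically a
graded-commutative ring.

For the second step, we leave the category alone and enlarge $\Phi$. A prime
$\cP$ lies in $\cZ_\Phi$ exactly when $\Phi$ is contained in $\K\setminus\cP$,
which is itself closed under the $\tens$-product. We show that
\[
\rho_\Phi^\bullet(\cP)
=\sqrt{\ker\big(R_\Phi^\bullet\ra R_{\K\setminus\cP}^\bullet\big)}
\]
(Proposition~\ref{prop:nilpotent} and Theorem~\ref{thm:main}). The right-hand
side is visibly an ideal. Closure under addition, which was the reason for
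introducing local rings, therefore needs no separate argument.

The proof quotes no result of \cite{Sanders} or \cite{Balmer_SSS}, but it owes
several things to them. The definitions are Sanders's, and our
criterion~\eqref{eq:equal} plays the role of his Lemma~4.8. The square-zero
computation in Lemma~\ref{lem:square}, which we reprove, is that of
\cite[Proposition~2.13]{Balmer_SSS} and \cite[Lemma~3.3]{Sanders}. Sanders
notices in his Example~3.14 that if $f\tens X$ commutes with the symmetry then
it equals $X\tens f$. Also, once the comparison maps exist, the radical formula
can be deduced from his density theorem \cite[Corollary~6.8]{Sanders}. Our point
is that the formula has a direct proof, which constructs the maps. We do not
revisit his results on connectedness, localization or stable homotopy theory.

Finally, we mention some related work. For a ring acting on the whole category,
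the interplay between comparison maps, annihilators and Koszul objects is
familiar; see \cite[Section~2]{Lau} and \cite[Section~2]{Krause}. The ring
$R_\Phi^\bullet$ does not come with such an action. Comparison maps built from
invertible objects appear in \cite{DS}, and fractions of morphisms in a tensor
category appear in \cite{OSullivan}. The device of making an element commute
with others by moving it to an unused tensor factor is a form of the
Eckmann--Hilton argument, and it is standard for infinite tensor products of
operator algebras \cite{Stormer}. We have not seen the identification of
$R_\Phi^\bullet$ with a center elsewhere.

\section{Tensor triangulated categories and their spectra}

Throughout, $\K$ is an essentially small tensor triangulated category. Thus
$\tens$ is symmetric monoidal and exact in each variable, the suspension
isomorphisms $\Si a\tens b\simeq\Si(a\tens b)\simeq a\tens\Si b$ are compatible
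with the associator, unitors and symmetry, and the two resulting isomorphisms
$\Si a\tens\Si b\simeq\Si^2(a\tens b)$ differ by a sign; compare
\cite[Appendix~A.2]{HPS}. We assume neither rigidity nor idempotent
completeness.

\begin{notation}
A \emph{graded morphism} $f:a\ra b$ of degree $|f|=k$ is an element of
$[a,b]_k:=\K(\Si^ka,b)$. Graded morphisms compose by
$gf:=g\circ\Si^{|g|}f$, and the suspension isomorphisms make $f\tens c$ and
$c\tens f$ into graded morphisms of degree $|f|$. In this notation the
naturality, compatibility and sign axioms for the suspension isomorphisms give,
respectively:
\begin{enumerate}
\item[(T1)] The operations $-\tens c$ and $c\tens-$ preserve sums, composites
and identities.
\item[(T2)] The associator, unitors and symmetry are natural with respect to a
graded morphism in any one variable.
\item[(T3)] For $f:a\ra a'$ and $g:b\ra b'$ we have
\[
(f\tens b')(a\tens g)=(-1)^{|f||g|}(a'\tens g)(f\tens b).
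\]
\end{enumerate}
From now on, ``endomorphism'' means graded endomorphism of some degree.
\end{notation}

A \emph{morphism} $F:\K\ra\cL$ of tensor triangulated categories is an exact
strong $\tens$-functor whose structure maps $Fa\tens Fb\simeq F(a\tens b)$ are
compatible with the suspension isomorphisms. These maps are thus natural for
graded morphisms.

The points of $\Spc(\K)$ are the proper thick $\tens$-ideals $\cP$ whose
complement is closed under $\tens$. The sets
$\supp(a):=\{\cP\mid a\notin\cP\}$ form a basis of closed sets, and a morphism
$F$ induces the map $\cQ\mapsto F^{-1}(\cQ)$. We use two standard topological
facts.
\begin{itemize}
\item The space $\Spc(\K)$ is spectral, hence so are its closed subspaces, and
each open set $\Spc(\K)\setminus\supp(a)$ is quasi-compact
\cite[Section~2, especially Proposition~2.14]{Balmer_Spectrum}.
\item The space $\Spech(R^\bullet)$ of homogeneous primes of a
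graded-commutative ring is spectral, and the sets $D(x):=\{\p\mid x\notin\p\}$
with $x$ homogeneous form a basis of quasi-compact open sets
\cite[Section~2]{BKS}, \cite[Proposition~2.43]{DS}.
\end{itemize}
A map of spectral spaces is \emph{spectral} if preimages of quasi-compact open
sets are quasi-compact and open. For a map to $\Spech(R^\bullet)$ it is
therefore enough to test the sets $D(x)$.

\section{Balanced endomorphisms}

Fix a non-empty set $\Phi$ of objects of $\K$ that is closed under $\tens$.

\begin{definition}
An endomorphism $f$ of $X$ is \emph{balanced} if $f\tens X=X\tens f$. The
balanced endomorphisms form a graded subring $E_X^\bullet\subset[X,X]_\bullet$,
namely the equalizer of two ring homomorphisms.
\end{definition}

\begin{remark}\label{rem:move}
Let $f$ be a balanced endomorphism of $X$. If $X$ occurs twice in a
$\tens$-product, then applying $f$ to either occurrence gives the same result:
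use (T2) to permute the two occurrences to the front. In particular, if
$g:Y\ra Y$ is one of $f$, $a\tens f$ or $f\tens a$, then $g$ is balanced and
$f\tens Y=X\tens g$.
\end{remark}

\begin{definition}[Sanders]
For $k\in\Z$, let $R_\Phi^k$ be the quotient of the set
$\coprod_{X\in\Phi}E_X^k$ by the equivalence relation generated by
$f\sim a\tens f$ and $f\sim f\tens a$ for $a\in\Phi$. The class of $f$ is
written $[f]$.
\end{definition}

We now construct a ring in which these sets live. Call the elements of
$\Phi\times\N$ \emph{slots}, and say that the slot $i=(X,n)$ \emph{carries} the
object $X_i:=X$. For each non-empty finite set $S$ of slots, let
$X_S:=\bigotimes_{i\in S}X_i\in\Phi$, with any chosen order and bracketing. For
$S\subsetneq T$, the isomorphism $X_S\tens X_{T\setminus S}\simeq X_T$ that
matches up the slots turns $u\mapsto u\tens X_{T\setminus S}$ into a ring
homomorphism $[X_S,X_S]_\bullet\ra[X_T,X_T]_\bullet$. By Mac Lane's coherence
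theorem and (T1)--(T3), these homomorphisms form a directed system. Set
\[
A_\Phi^\bullet:=\colim_S\,[X_S,X_S]_\bullet .
\]

If $f$ is an endomorphism of $X\in\Phi$ and the slot $i$ carries $X$, let
$f_i\in A_\Phi^\bullet$ be the image of $f$ from the stage $\{i\}$. Two elements
agree in a directed colimit exactly when they agree at some later stage. Hence,
for endomorphisms $f$ of $X$ and $g$ of $Y$, placed in distinct slots $i$
and~$j$,
\begin{align}
f_i=g_j&\iff(f\tens Y)\tens c=(X\tens g)\tens c\ \text{ for some }c\in\Phi,
\label{eq:equal}\\
f_i=0&\iff f\tens c=0\ \text{ for some }c\in\Phi.\label{eq:zero}
\end{align}

Recall that the \emph{graded center} of a graded ring is the subring spanned by
the homogeneous $z$ satisfying $zu=(-1)^{|z||u|}uz$ for all homogeneous $u$.

\begin{proposition}\label{prop:center}
The rule $[f]\mapsto f_i$ is a bijection from $R_\Phi^k$ to the degree $k$ part
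of the graded center of $A_\Phi^\bullet$. It does not depend on the choice of
slot $i$.
\end{proposition}

\begin{proof}
By Remark~\ref{rem:move} and \eqref{eq:equal}, the element $f_i$ is unchanged if
we change the slot or replace $f$ by $a\tens f$ or $f\tens a$. So the map is
well defined. It is injective: if $f_i=g_j$, where we may take $i\neq j$, then
\eqref{eq:equal} gives
\[
[f]=[(f\tens Y)\tens c]=[(X\tens g)\tens c]=[g].
\]
Its values are graded-central: given an element coming from the stage $S$,
choose $i\notin S$ and apply (T3).

Conversely, let $z$ be graded-central of degree $k$, represented by an
endomorphism $u$ of $W:=X_S$. Take any slot $j\notin S$ carrying $W$. At the
stage $S\cup\{j\}$, the symmetry of $W\tens W$ is a unit of degree zero which
conjugates $u\tens W$ to $W\tens u$. Since $z$ commutes with this unit, $z=u_j$.
Applying \eqref{eq:equal} to two such slots gives
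\[
u\tens W\tens c=W\tens u\tens c\qquad\text{for some }c\in\Phi.
\]
Tensoring this equation with $c$ and permuting factors shows that $u\tens c$ is
balanced. Reading it as $u\tens(W\tens c)=W\tens(u\tens c)$ shows, by
\eqref{eq:equal}, that $[u\tens c]$ maps to $u_j=z$.
\end{proof}

\begin{corollary}\label{cor:ring}
The sets $R_\Phi^k$ are the components of a graded-commutative ring
$R_\Phi^\bullet$, and each map $E_X^\bullet\ra R_\Phi^\bullet$ is a ring
homomorphism. For balanced endomorphisms $f$ of $X\in\Phi$ and $g$ of
$Y\in\Phi$,
\[
[f][g]=[(f\tens Y)(X\tens g)]
\quad\text{and, if $|f|=|g|$,}\quad
[f]+[g]=[f\tens Y+X\tens g].
\]
\end{corollary}

\begin{proof}
Transport the ring structure from the graded center. The map on $E_X^\bullet$ is
a restriction of the homomorphism $f\mapsto f_i$. The formulas follow because
$[f]=[f\tens Y]$ and $[g]=[X\tens g]$ both come from $E_{X\tens Y}^\bullet$.
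\end{proof}

These formulas are the ones by which Sanders defines the operations, so
$R_\Phi^\bullet$ and $R_\Phi:=R_\Phi^0$ are his rings.

\begin{lemma}\label{lem:functor}
Let $F:\K\ra\cL$ be a morphism of tensor triangulated categories and let
$\Psi\subset\cL$ be a $\tens$-closed set containing $F(\Phi)$. Then
$[f]\mapsto[Ff]$ is a homomorphism of graded rings
$R_\Phi^\bullet\ra R_\Psi^\bullet$.
\end{lemma}

\begin{proof}
The functor $F$ preserves equations of the form $f\tens Y=X\tens g$. So it
preserves balanced endomorphisms, and for $g=a\tens f$ or $g=f\tens a$ with
$a\in\Phi$, Remark~\ref{rem:move} gives
$[Ff]=[Ff\tens FY]=[FX\tens Fg]=[Fg]$. The resulting map is a homomorphism
because any two homogeneous elements come from a single ring $E_X^\bullet$, on
which $F$ is a homomorphism.
\end{proof}

\section{Comparison maps}

So far we have not used exact triangles. They enter through the following
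computation of Balmer and Sanders.

\begin{lemma}\label{lem:square}
If $f$ is a balanced endomorphism of $X$ with cone $C$, then $(f\tens C)^2=0$.
\end{lemma}

\begin{proof}
An exact triangle on $f$ provides graded morphisms $g:X\ra C$ and $h:C\ra X$,
of degrees $0$ and $-|f|-1$, with $gf=0$ and $fh=0$. Using (T3) and
$f\tens X=X\tens f$, we find
\begin{align*}
(f\tens C)(X\tens g)&=(X\tens g)(f\tens X)=X\tens gf=0,\\
(X\tens h)(f\tens C)&=\pm(f\tens X)(X\tens h)=\pm X\tens fh=0.
\end{align*}
Since $X\tens-$ is exact, the first line gives $f\tens C=t\,(X\tens h)$ for some
graded morphism $t$. The second line then gives $(f\tens C)^2=0$.
\end{proof}

\begin{notation}
For a prime $\cP\in\cZ_\Phi$, let $\cP^c\supset\Phi$ be the $\tens$-closed set of
objects outside~$\cP$. If these objects form a proper class, use instead the
$\tens$-closed set generated by $\Phi$ and one object from each isomorphism
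class outside $\cP$.
\end{notation}

In a graded-commutative ring, homogeneous elements commute up to sign. So the
homogeneous nilpotents are exactly the homogeneous elements of an ideal, the
\emph{nilradical}.

\begin{proposition}\label{prop:nilpotent}
A homogeneous element $[f]\in R_{\cP^c}^\bullet$ is nilpotent if and only if
$\cone(f)\notin\cP$. Moreover, the nilradical of $R_{\cP^c}^\bullet$ is prime.
\end{proposition}

\begin{proof}
By the octahedral axiom, the graded morphisms with cone in $\cP$ are closed under
composition. Let $f$ be a balanced endomorphism of $X\in\cP^c$.

If $\cone(f)\notin\cP$, choose the cone $C$ in $\cP^c$. Then $[f]=[f\tens C]$
has square zero by Lemma~\ref{lem:square}.

Conversely, suppose that $[f]^n=0$. By \eqref{eq:zero} we have $f^n\tens c=0$
for some $c\in\cP^c$. Hence $\cone(f^n)\tens c\simeq\cone(f^n\tens c)$ has the
direct summand $X\tens c\notin\cP$. It follows that $\cone(f^n)\notin\cP$, and
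so $\cone(f)\notin\cP$.

Thus the non-nilpotent homogeneous classes are those with cone in $\cP$. They
include $1=[\id_X]$. They are closed under products, since any two can be
represented on the same object and then composed. So the nilradical is prime.
\end{proof}

\begin{theorem}[Sanders]\label{thm:main}
Let $\Phi$ be a non-empty $\tens$-closed set of objects in an essentially small
tensor triangulated category $\K$, and let $R_\Phi^\bullet$ be the
graded-commutative ring of Corollary~\ref{cor:ring}.
\begin{enumerate}
\item The formula
\[
\rho_\Phi^\bullet(\cP):=\bigoplus_{k\in\Z}
\{[f]\in R_\Phi^k\mid\cone(f)\notin\cP\}
\]
defines an inclusion-reversing spectral map
$\rho_\Phi^\bullet:\cZ_\Phi\ra\Spech(R_\Phi^\bullet)$.
\item Taking degree zero parts is a surjective spectral map
$\Spech(R_\Phi^\bullet)\ra\Spec(R_\Phi)$. Its composite with
$\rho_\Phi^\bullet$ is the inclusion-reversing spectral map
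\[
\rho_\Phi:\cZ_\Phi\ra\Spec(R_\Phi),\qquad
\cP\mapsto\{[f]\in R_\Phi\mid\cone(f)\notin\cP\}.
\]
\item For $F$ and $\Psi$ as in Lemma~\ref{lem:functor}, the square
\[
\xymatrix@C=4em{
\cZ_\Psi\ar[r]^-{\rho_\Psi^\bullet}\ar[d]_{\Spc(F)}&\Spech(R_\Psi^\bullet)\ar[d]\\
\cZ_\Phi\ar[r]^-{\rho_\Phi^\bullet}&\Spech(R_\Phi^\bullet)
}
\]
commutes, and so does its ungraded counterpart.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\cP\in\cZ_\Phi$. Lemma~\ref{lem:functor}, applied to the identity
functor, gives a homomorphism $R_\Phi^\bullet\ra R_{\cP^c}^\bullet$. By
Proposition~\ref{prop:nilpotent}, the condition $\cone(f)\notin\cP$ says that
the image of $[f]$ is nilpotent. So the condition depends only on $[f]$, and
$\rho_\Phi^\bullet(\cP)$ is the preimage of the nilradical, hence a homogeneous
prime. The formula clearly reverses inclusions. Finally,
\[
(\rho_\Phi^\bullet)^{-1}\big(D([f])\big)=\cZ_\Phi\setminus\supp(\cone(f)).
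\]
This set is open in $\cZ_\Phi$. It is quasi-compact because it is closed in the
quasi-compact space $\Spc(\K)\setminus\supp(\cone(f))$.

(2) The first claim is standard for any graded-commutative ring $R^\bullet$; we
recall the argument. The map is spectral because the preimage of
$D(x)\subset\Spec(R^0)$ is $D(x)\subset\Spech(R^\bullet)$. Given a prime
$\p\subset R^0$, the groups $\q^k:=\{x\in R^k\mid xR^{-k}\subset\p\}$ form a
homogeneous ideal with $\q^0=\p$. This ideal is prime: if $xx'$ and $yy'$ lie in
$R^0\setminus\p$, then so does $(xy)(y'x')=(xx')(yy')$. The claim about
$\rho_\Phi$ now follows from~(1).

(3) If a prime $\cQ$ of $\cL$ is disjoint from $\Psi$, then $F^{-1}(\cQ)$ is
disjoint from $\Phi$, so the left vertical map is defined. Since $F$ is exact,
$\cone(Ff)\notin\cQ$ if and only if $\cone(f)\notin F^{-1}(\cQ)$.
\end{proof}

The other comparison maps of \cite{Sanders} are specializations of this theorem.

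\begin{example}
Let $\Phi$ consist of the $\tens$-powers of an object $X$. The theorem gives the
object comparison map $\rho_X^\bullet:\supp(X)\ra\Spech(R_X^\bullet)$. There are
only countably many slots, and passing to a cofinal chain of finite sets
identifies $R_X^\bullet$ with the graded center of
$\colim_n[X^{\tens n},X^{\tens n}]_\bullet$. For $X=\unit$ this colimit is
$[\unit,\unit]_\bullet$. Every endomorphism of $\unit$ is balanced, so
$R_\unit^\bullet=[\unit,\unit]_\bullet$ and we obtain Balmer's maps.
\end{example}

\begin{example}
Let $\alpha:B^\bullet\ra E_X^\bullet$ be a homomorphism from a commutative or
graded-commutative graded ring. Pulling $\rho_X^\bullet(\cP)$ back along
$B^\bullet\ra E_X^\bullet\ra R_X^\bullet$ gives the prime spanned by the
homogeneous $b$ with $\cone(\alpha(b))\notin\cP$. This yields the
inclusion-reversing spectral maps $\supp(X)\ra\Spech(B^\bullet)$ of
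\cite[Theorems~3.8 and~3.12]{Sanders}.
\end{example}

\begin{example}
Let $\cZ\subset\Spc(\K)$ be closed, and let $\Phi$ be a $\tens$-closed set which
contains, up to isomorphism, exactly the objects whose support contains $\cZ$.
Supports form a basis of closed sets, so $\cZ_\Phi=\cZ$, and we obtain the closed
set comparison map $\cZ\ra\Spech(R_\cZ^\bullet)$. When $\cZ$ is the closure of a
point $\cP$, we may take $\Phi=\cP^c$. Proposition~\ref{prop:nilpotent} then
says that the target is irreducible and that $\cP$ maps to its generic point.
The proof of Theorem~\ref{thm:main} obtains every value of every higher
comparison map from this case.
\end{example}

\end{document}
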